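\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\calA}{\mathcal A}
\newcommand{\calS}{\mathcal S}
\newcommand{\calT}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbf T}

\begin{document}

\title[Counting supertiles]{Counting supertiles: eigenvalues and conjugacies
of substitution tiling spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Clark--Sadun characterization of the point
spectrum of a one-dimensional substitution tiling space, and of their
criterion for two choices of tile lengths to give conjugate flows. Both follow
from the fact that a certain count of supertiles is bounded and nondecreasing.
Moss\'e's recognizability theorem is not assumed, and no towers are needed.
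\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma$ be a substitution on an alphabet $\calA=\{a_1,\dots,a_n\}$,
$n\ge2$, sending each letter to a nonempty word. The \emph{population vector}
of a word $w$ is the column vector $v$ that counts its letters of each type,
and $|w|$ is the total number of letters. The matrix $M$ of $\sigma$ is
arranged so that $\sigma(w)$ has population vector $Mv$. A \emph{supertile of
order $m$} is a word $\sigma^m(b)$ with $b\in\calA$, and the subwords of
supertiles are called \emph{legal}. The sequences in $\calA^\Z$ whose finite
subwords are all legal form a subshift $\calS$, with shift map $s$.
Throughout, $\sigma$ is \emph{primitive} (a power of $M$ is positive) and
\emph{aperiodic} ($s$ has no periodic points in $\calS$). We use two textbook
consequences of primitivity \cite{Q}.
\begin{enumerate}
\item[(P1)] There are $\lambda>1$ and $K\geq1$ such that
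$K^{-1}\lambda^m\le|\sigma^m(b)|\le K\lambda^m$ for all $m\ge0$ and
$b\in\calA$.
\item[(P2)] Each legal word occurs in all sufficiently long legal words.
\end{enumerate}
In particular, for every $m$, each legal word is a subword of $\sigma^m(z)$
for some legal $z$.

A choice of tile lengths is a function $f:\calA\to(0,\infty)$, or equivalently
a row vector $L=(f(a_1),\dots,f(a_n))$. Functions on $\calA$ are extended
additively to words, so that $f(\sigma^m w)=LM^mv$. The \emph{tiling space} is
the compact space
\[
\calT_f=(\calS\times\R)/\sim,\qquad (x,t+f(x_0))\sim(sx,t),
\]
with the flow $\T_{t'}[x,t]=[x,t+t']$. We picture $[x,t]$ as the tiling of
$\R$ by intervals labeled $\dots,x_{-1},x_0,x_1,\dots$ in which the tile $x_0$
starts at $-t$. Tilings that agree on $[-R,R]$ are uniformly close when $R$ is
large. The flow is minimal by (P2), and like $\calS$ it has a unique invariant
probability measure $\mu$ \cite{Q}. A real number $k$ is in the \emph{point
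spectrum} if some nonzero $\Phi\in L^2(\mu)$ satisfies
$\Phi\circ\T_t=e^{ikt}\Phi$ for every $t$.

Clark and Sadun \cite{CS} asked how the flow depends on $f$. Their two central
results are a characterization of the point spectrum
\cite[Theorem 2.3]{CS} and a sufficient condition for $\calT_f$ and $\calT_g$
to be topologically conjugate \cite[Theorem 3.1]{CS}. We prove both in full,
under the same numbers, and deduce their consequences for weak mixing and for
Pisot substitutions. We do not revisit the separate necessary condition for
conjugacy in \cite{CS}.

The spectral criterion descends from Host \cite{H}, and its proof in \cite{CS}
rests on the Rokhlin stacks of Ferenczi, Mauduit and Nogueira \cite{FMN}. The
treatment closest to ours is Solomyak's \cite{S1,S3}, for self-affine tilings.
For subshifts there are recent treatments by Mercat \cite{Me} and by Berth\'e,
Cecchi Bernales and Espinoza \cite{BCE}, which track corrections depending on
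the type of each supertile. All of these use recognizability to construct
eigenfunctions in the general case. The conjugacy theorem also depends on
recognizability, although its special case $k=0$ has a known short proof from
the Gottschalk--Hedlund theorem.

Recognizability is the hardest ingredient in these proofs. It is due to
Moss\'e \cite{M1,M2}. Her argument, in the form given by K\r{u}rka \cite{K}
and by Durand and Leroy \cite{DL}, first locates the ends of supertiles by a
pigeonhole argument on pairs of overlapping words, and then identifies their
types in a second stage. Other proofs, in greater generality, are in
\cite{S2,BSTY,BPR,W}.

In Section 2 we replace recognizability by a count. The number of occurrences
of $\sigma^m(b)$ in $\sigma^m(z)$ is bounded and nondecreasing in $m$, so from
some point on substitution creates no new occurrences. This count is the main
simplification, and we know of no earlier use of it for this purpose. It leads
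directly to one coboundary lemma, whose proof needs the supertiles of only a
single letter. With values in the circle, that lemma produces eigenfunctions.

In Section 3 the same lemma, with real values, produces conjugacies. The
remaining conjugacy, given by $\sigma$ itself, follows from the count in a few
lines. Moss\'e's theorem is thus proved along the way.

The supporting ideas are borrowed. The spacing estimate that bounds the count
is a form of Moss\'e's bound on powers \cite{M1}, argued as in \cite{DHS}.
Related statements on the images of return words are discussed in \cite{D,BG}.
The passage from convergence to geometric convergence is classical, and is
used in \cite{H,CS,S3}. The expansion of prefixes is that of Dumont and Thomas
\cite{DT}, applied to Durand's return words \cite{D}. Summing along such an
expansion and extending from a dense orbit follows \cite{S3}. The necessity of
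the spectral criterion is a short form of the overlap argument of
\cite{DK,S1}. For the cohomological view of changes of tile size, see
\cite{CS2}.

\section{Ergodic Properties}

\noindent\textbf{Definitions.\enspace}
A \emph{recurrence word} is a nonempty word $w$ such that $wb$ is legal, where
$b$ is the first letter of $w$. Its population vector is a \emph{recurrence
vector}. If $w$ is a recurrence word, then so is $\sigma(w)$.

An \emph{occurrence} of $w$ in $y$, at \emph{position} $|p|$, is a
factorization $y=pwq$. Its \emph{image} is the occurrence
$\sigma(y)=\sigma(p)\sigma(w)\sigma(q)$ of $\sigma(w)$ in $\sigma(y)$. Since
$\sigma$ erases no letter, distinct occurrences have distinct images. An
occurrence of a supertile is only a match of letters, and is not required to
respect any decomposition into supertiles.

\begin{lem}\label{count}
There is an $N$ such that, for all $m\ge N$, all letters $b$ and all legal
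words $y$, every occurrence of $\sigma^{m+1}(b)$ in $\sigma(y)$ is the image
of an occurrence of $\sigma^m(b)$ in $y$.
\end{lem}

\begin{proof}
Let $\ell_m$ be the least length of a supertile of order $m$, and fix $r$ such
that every supertile of order $r$ contains all legal two-letter words. A legal
word of length at most $\ell_m$ lies in $\sigma^m(z)$ for a legal two-letter
word $z$, and hence in $\sigma^{m+r}(b)$. It follows that \emph{distinct
occurrences of $\sigma^{m+r}(b)$ have positions at least $\ell_m$ apart}.
Indeed, if the positions differed by $d<\ell_m$, then $\sigma^{m+r}(b)$ would
have period $d$. Every legal word of length $d+1$ would then begin and end
with the same letter, contrary to aperiodicity.

For a fixed letter $b$ and word $z$, let $\nu_m$ be the number of occurrences
of $\sigma^m(b)$ in $\sigma^m(z)$. Taking images shows that
$\nu_m\le\nu_{m+1}$, while the spacing estimate and (P1) give
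\[
\nu_{m+r}\le 1+|\sigma^{m+r}(z)|/\ell_m\le 1+K^2\lambda^r|z|.
\]
So $\nu_m=\nu_{m+1}$ for all large $m$, and for these $m$ taking images is a
bijection. Choose $N$ so that this holds for all $m\ge N$ and for the finitely
many pairs $(b,z)$ with $|z|\le K^2+2$.

Now let $m\ge N$, and place $y$ inside a word $\sigma^m(z')$. By (P1), an
occurrence of $\sigma^{m+1}(b)$ in $\sigma(y)$ meets at most $K^2+2$ of the
supertiles of order $m+1$ that make up $\sigma^{m+1}(z')$. It therefore lies
in $\sigma^{m+1}(z)$ for a subword $z$ of $z'$ with $|z|\le K^2+2$, and is the
image of an occurrence of $\sigma^m(b)$ in $\sigma^m(z)$. That occurrence lies
in $y$, because its image lies in $\sigma(y)$.
\end{proof}

In the next lemma $G$ is either $\R$ or $\R/2\pi\Z$, and $\|\cdot\|$ is the
distance to $0$ in $G$.

\begin{lem}\label{cob}
Let $c:\calA\to G$ satisfy $c(\sigma^mw)\to0$ for every recurrence word $w$.
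Then there is a continuous $h:\calS\to G$ with
\begin{equation}\label{eq:cob}
h(sx)-h(x)=c(x_0)\qquad\text{for all }x\in\calS.
\end{equation}
Moreover, for some $\rho<1$ we have $\|c(\sigma^mw)\|=O(\rho^m)$ as
$m\to\infty$, uniformly over recurrence words $w$.
\end{lem}

\begin{proof}
Since $\sigma$ preserves recurrence words, it is enough to prove the lemma for
a power of $\sigma$. We may therefore assume that $\sigma(a)$ begins with $a$
for some letter $a$. Then $|\sigma(a)|\ge2$, and the words $\sigma^m(a)$ are
prefixes of a one-sided sequence $u=\sigma(u)$.

First fix a recurrence word $w$, and let $\epsilon_m$ be a real representative
of $c(\sigma^mw)$ of least absolute value. Let $\sum_j\chi_jX^j\in\Z[X]$ be
the characteristic polynomial of $M$. By the Cayley--Hamilton theorem,
$\sum_j\chi_j\epsilon_{m+j}$ lies in $2\pi\Z$. It tends to zero, so it
vanishes for large $m$. From then on, the vectors
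$(\epsilon_m,\dots,\epsilon_{m+n-1})$ form an orbit of the companion matrix.
This orbit tends to zero, so it lies in the sum of the generalized eigenspaces
for eigenvalues of modulus less than $1$. If $\rho\in(0,1)$ exceeds these
moduli, then
\begin{equation}\label{eq:rate}
\|c(\sigma^mw)\|\le C_w\rho^m\qquad(m\ge0).
\end{equation}

Next let $P$ be the set of prefixes of $u$, including the empty one, that are
followed in $u$ by $a$. Then $\sigma(P)\subset P$. By (P2) the lengths of the
words in $P$ have bounded gaps, and hence so do those in $\sigma(P)$. Thus
each nonempty $p\in P$ equals $\sigma(p')q$, where $p'\in P$ is shorter than
$p$, and $q$ is either empty or a recurrence word of bounded length.
Iteration gives $p=\sigma^J(q_J)\cdots\sigma(q_1)q_0$, with every nonempty
$q_j$ in a fixed finite set of recurrence words. Applying \eqref{eq:rate} to
these and summing a geometric series, we find a constant $C$ with
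\begin{equation}\label{eq:prefix}
\|c(\sigma^mp)\|\le C\rho^m\qquad(p\in P,\ m\ge0).
\end{equation}

Put $H(i)=c(u_0\cdots u_{i-1})$. By $m$ applications of Lemma \ref{count} to
long prefixes of $u$, an occurrence of $\sigma^{m+N}(a)$ in $u$ is the
$m$-fold image of an occurrence of $\sigma^N(a)$. The prefix before it is
therefore $\sigma^m(p)$ for some $p\in P$. So if a word
$y=z\,\sigma^{m+N}(a)\,z'$ occurs in $u$ at position $i$, then
$\|H(i)+c(z)\|\le C\rho^m$ by \eqref{eq:prefix}. Consequently
\begin{equation}\label{eq:key}
\|H(i)-H(j)\|\le2C\rho^m
\end{equation}
whenever one word containing $\sigma^{m+N}(a)$ occurs at both $i$ and $j$.

Both conclusions follow. Take $x\in\calS$ with right half $u$. Every long
legal word contains $\sigma^{m+N}(a)$, so by \eqref{eq:key} the function
$s^ix\mapsto H(i)$ is uniformly continuous on the forward orbit of $x$. That
orbit is dense, and the continuous extension $h$ satisfies \eqref{eq:cob}.
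Finally, choose $r$ so that every supertile of order $r$ contains $a$. If $w$
is a recurrence word with first letter $b$, then $\sigma^{m+N+r}(wb)$ occurs
in $u$, and it begins and ends with $\sigma^{m+N+r}(b)$. Hence \eqref{eq:key}
gives $\|c(\sigma^{m+N+r}w)\|\le2C\rho^m$.
\end{proof}

\begin{thm}[Clark--Sadun]\label{spectrum}
A real number $k$ belongs to the point spectrum of $\calT_f$ exactly when
\begin{equation}\label{eq:crit}
\lim_{m\to\infty}\exp(ikLM^mv)=1\qquad\text{for every recurrence vector }v.
\end{equation}
In that case $k$ has a continuous eigenfunction, and there are constants $C$
and $\rho<1$ such that $|\exp(ikLM^mv)-1|<C\rho^m$ for all $m\ge0$ and all
recurrence vectors $v$.
\end{thm}

\begin{proof}
Assume \eqref{eq:crit}, and apply Lemma \ref{cob} to $c=kf$ modulo $2\pi$. By
\eqref{eq:cob}, the formula
\[
\Phi[x,t]=\exp\bigl(ih(x)+ikt\bigr)
\]
is well defined on $\calT_f$, and it gives a continuous eigenfunction. The
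lemma also gives the geometric bound for large $m$, and increasing $C$ covers
the remaining $m$.

Conversely, let $\Phi$ be a measurable eigenfunction for $k$. By ergodicity we
may take $|\Phi|=1$. Let $w$ be a recurrence word with first letter $b$ and
population vector $v$. Put $t_m=LM^mv$ and $R_m=f(\sigma^mb)/3$, and let
\[
E_m=\{[x,t]:\ x_0x_1\cdots\text{ begins with }\sigma^m(wb),\ \
R_m\le t\le2R_m\}.
\]
The patch $\sigma^m(wb)$ begins and ends with copies of $\sigma^m(b)$, offset
by $t_m$. So each tiling in $E_m$ agrees with its image under $\T_{t_m}$ on
$[-R_m,R_m]$.

By (P2), $wb$ occurs in every legal word of some length $D$. Hence
$\sigma^m(wb)$ occurs in every legal word of length at least
$(D+2)K\lambda^m$. For a constant $D'$ independent of $m$, every orbit segment
of duration $D'\lambda^m$ therefore spends time at least $R_m$ in $E_m$.
Integrating over the starting point and using (P1), we get
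$\mu(E_m)\ge R_m/(D'\lambda^m)\ge\gamma$, with $\gamma>0$ independent of $m$.

For any continuous $\Psi:\calT_f\to\mathbb C$ we now have
\begin{align*}
\gamma\,|e^{ikt_m}-1|
&\le\int_{E_m}|\Phi\circ\T_{t_m}-\Phi|\,d\mu\\
&\le2\|\Phi-\Psi\|_{L^1}+\sup_{E_m}|\Psi\circ\T_{t_m}-\Psi|.
\end{align*}
The supremum tends to zero, since $\Psi$ is uniformly continuous and
$R_m\to\infty$. Continuous functions are dense in $L^1(\mu)$, so
$e^{ikt_m}\to1$.
\end{proof}

The weak mixing criterion \cite[Theorem 2.4]{CS} follows as in that paper.

\begin{cor}
Assume that $M$ has no eigenvalue of modulus less than $1$, and that
$v,Mv,\dots,M^{n-1}v$ are linearly independent for some recurrence vector $v$.
Then $kL\in2\pi\Q^n$ for every $k$ in the point spectrum. In particular,
$\calT_f$ is weakly mixing if some two tile lengths have an irrational ratio.
\end{cor}

\begin{proof}
For $c=kf$ modulo $2\pi$, the argument for \eqref{eq:rate} now shows that
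$\epsilon_m=0$ for large $m$. Thus $kL/2\pi$ takes integer values on
$M^mv,\dots,M^{m+n-1}v$. These vectors form a basis of $\Q^n$, because $M$ is
invertible.
\end{proof}

\section{Topological conjugacies}

Let $f$ and $g$ be two choices of tile lengths, with row vectors $L$ and $L'$.
A \emph{conjugacy} from $\calT_f$ to $\calT_g$ is a homeomorphism that
commutes with the flows. The hypothesis of \cite[Theorem 3.1]{CS} is that
$LM^{m+k}-L'M^m\to0$. We need this only on recurrence vectors.

\begin{thm}[Clark--Sadun]\label{conj}
Suppose there is an integer $k$ such that
\[
\lim_{m\to\infty}(LM^{m+k}-L'M^m)v=0
\]
for every recurrence vector $v$. Then $\calT_f$ and $\calT_g$ are conjugate.
\end{thm}

\begin{cor}\label{pisot}
Suppose that all eigenvalues of $M$ other than the Perron--Frobenius
eigenvalue have modulus less than $1$. Then for any $f$ and $g$ there is a
$\kappa>0$ such that $\calT_f$ and $\calT_{\kappa g}$ are conjugate.
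\end{cor}

\begin{proof}[Proof of the corollary]
Let $e$ be a positive right eigenvector of $M$, and put $\kappa=Le/L'e$. Then
$L-\kappa L'$ annihilates $e$, and $M^m\to0$ on the invariant complement of
$e$. So $(L-\kappa L')M^m\to0$, and the theorem applies with $k=0$.
\end{proof}

\begin{proof}[Proof of the theorem]
We first show that $\calT_{f\circ\sigma}$ is conjugate to $\calT_f$. The map
\[
\pi:\calT_{f\circ\sigma}\to\calT_f,\qquad\pi[x,t]=[\sigma(x),t],
\]
cuts each tile $b$ into the patch $\sigma(b)$ without moving it. It is
continuous and commutes with the flows, so it is onto by minimality. By Lemma
\ref{count}, an interval carries the patch $\sigma^N(b)$ in a tiling $T$ if
and only if it carries the patch $\sigma^{N+1}(b)$ in $\pi(T)$. Thus $\pi(T)$
determines all the patches $\sigma^N(b)$, $b\in\calA$, of $T$. These patches
cover $T$, because every legal word lies in a concatenation of supertiles of
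order $N$. So $\pi$ is injective, and by compactness it is a conjugacy.

Exchanging $f$ and $g$ if necessary, assume $k\ge0$. By the first step we may
replace $f$ with $f\circ\sigma^k$, whose row vector is $LM^k$, and so assume
$k=0$. Lemma \ref{cob}, with $G=\R$ and $c=f-g$, then gives a continuous $h$
with $h(x)+f(x_0)=h(sx)+g(x_0)$. By this identity, the map
\[
[x,t]\longmapsto[x,t+h(x)]
\]
is well defined from $\calT_f$ to $\calT_g$. It is continuous, commutes with
the flows, and has the continuous inverse $[x,t]\mapsto[x,t-h(x)]$.
\end{proof}

The injectivity of $\pi$ is Moss\'e's recognizability theorem, stated for
tilings.

\medskip
\noindent\textbf{Examples}

\begin{enumerate}
\item The conclusion of Lemma \ref{count} can fail for small $m$. For
$a\to ab$, $b\to a$, the word $y=aa$ is legal and does not contain
$\sigma(a)=ab$, yet $\sigma(y)=abab$ contains $\sigma^2(a)=aba$. The lemma
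says that such accidents happen at only finitely many orders.

\item Clark and Sadun observe that for $a\to b$, $b\to ac$, $c\to ab$ all
choices of lengths give conjugate flows up to scale, although the eigenvalue
$-1$ prevents their form of the theorem from showing this. Here the legal
two-letter words are $ab$, $ac$, $ba$ and $cb$, so a recurrence word has as
many $a$'s as $b$'s. The recurrence vectors thus lie in an invariant plane, on
which $M$ has eigenvalues $(1\pm\sqrt5)/2$. The proof of Corollary
\ref{pisot}, carried out in that plane, gives the conjugacies.
\end{enumerate}

\begin{thebibliography}{BSTY}

\bibitem[BPR]{BPR} M.-P. B\'eal, D. Perrin and A. Restivo,
\emph{Recognizability of morphisms}, Ergodic Theory Dynam. Systems
\textbf{43} (2023).

\bibitem[BCE]{BCE} V. Berth\'e, P. Cecchi Bernales and B. Espinoza,
\emph{Continuous eigenvalues of minimal subshifts via S-adic representations
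and coboundaries}, arXiv:2602.04833.

\bibitem[BG]{BG} V. Berth\'e and H. Goulet-Ouellet, \emph{Obstructions to
return preservation for episturmian morphisms}, arXiv:2404.08072.

\bibitem[BSTY]{BSTY} V. Berth\'e, W. Steiner, J. Thuswaldner and R. Yassawi,
\emph{Recognizability for sequences of morphisms}, Ergodic Theory Dynam.
Systems \textbf{39} (2019), 2896--2931.

\bibitem[CS]{CS} A. Clark and L. Sadun, \emph{When size matters: subshifts and
their related tiling spaces}, Ergodic Theory Dynam. Systems \textbf{23}
(2003), 1043--1057. Numbering follows arXiv:math/0201152.

\bibitem[CS2]{CS2} A. Clark and L. Sadun, \emph{When shape matters:
deformations of tiling spaces}, Ergodic Theory Dynam. Systems \textbf{26}
(2006), 69--86.

\bibitem[DK]{DK} F. M. Dekking and M. Keane, \emph{Mixing properties of
substitutions}, Z. Wahrsch. Verw. Gebiete \textbf{42} (1978), 23--33.

\bibitem[DT]{DT} J.-M. Dumont and A. Thomas, \emph{Syst\`emes de num\'eration
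et fonctions fractales relatifs aux substitutions}, Theoret. Comput. Sci.
\textbf{65} (1989), 153--169.

\bibitem[D]{D} F. Durand, \emph{A characterization of substitutive sequences
using return words}, Discrete Math. \textbf{179} (1998), 89--101.

\bibitem[DHS]{DHS} F. Durand, B. Host and C. Skau, \emph{Substitutional
dynamical systems, Bratteli diagrams and dimension groups}, Ergodic Theory
Dynam. Systems \textbf{19} (1999), 953--993.

\bibitem[DL]{DL} F. Durand and J. Leroy, \emph{The constant of recognizability
is computable for primitive morphisms}, J. Integer Seq. \textbf{20} (2017),
Article 17.4.5.

\bibitem[FMN]{FMN} S. Ferenczi, C. Mauduit and A. Nogueira, \emph{Substitution
dynamical systems: algebraic characterization of eigenvalues}, Ann. Sci.
\'Ecole Norm. Sup. \textbf{29} (1996), 519--533.

\bibitem[H]{H} B. Host, \emph{Valeurs propres des syst\`emes dynamiques
d\'efinis par des substitutions de longueur variable}, Ergodic Theory Dynam.
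Systems \textbf{6} (1986), 529--540.

\bibitem[K]{K} P. K\r{u}rka, \emph{Topological and Symbolic Dynamics},
Soci\'et\'e Math\'ematique de France, 2003.

\bibitem[Me]{Me} P. Mercat, \emph{Coboundaries and eigenvalues of morphic
subshifts}, arXiv:2404.13656.

\bibitem[M1]{M1} B. Moss\'e, \emph{Puissances de mots et reconnaissabilit\'e
des points fixes d'une substitution}, Theoret. Comput. Sci. \textbf{99}
(1992), 327--334.

\bibitem[M2]{M2} B. Moss\'e, \emph{Reconnaissabilit\'e des substitutions et
complexit\'e des suites automatiques}, Bull. Soc. Math. France \textbf{124}
(1996), 329--346.

\bibitem[Q]{Q} M. Queff\'elec, \emph{Substitution Dynamical Systems: Spectral
Analysis}, 2nd ed., Lecture Notes in Math. 1294, Springer, 2010.

\bibitem[S1]{S1} B. Solomyak, \emph{Dynamics of self-similar tilings}, Ergodic
Theory Dynam. Systems \textbf{17} (1997), 695--738.

\bibitem[S2]{S2} B. Solomyak, \emph{Nonperiodicity implies unique composition
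for self-similar translationally finite tilings}, Discrete Comput. Geom.
\textbf{20} (1998), 265--279.

\bibitem[S3]{S3} B. Solomyak, \emph{Eigenfunctions for substitution tiling
systems}, in Probability and Number Theory, Kanazawa 2005, Adv. Stud. Pure
Math. \textbf{49} (2007); arXiv:math/0512602.

\bibitem[W]{W} J. J. Walton, \emph{Recognisability for generalised
hierarchical pattern spaces of finite local complexity}, arXiv:2509.21001.

\end{thebibliography}

\end{document}
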